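\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\begin{document}

\begin{center}
{\Large \bf The dynamical infrared cutoff\\ in high-energy $pp$ interactions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We determine the infrared cutoff, $k_{\rm sat}$, generated by the Durham multi-Pomeron equations when both protons absorb the partons of the ladder. We treat the equations in leading-logarithmic form and prove that, as $s\to\infty$, all their solutions have the same V-shaped profile of $\ln k_{\rm sat}^2$ in rapidity. The vertex and both slopes are given explicitly by the kernel and the ratio of the two input densities. For equal densities $k_{\rm sat}^2\sim\exp(2\Delta|y_{\rm cm}|)$, where $1+\Delta$ is the bare intercept, so the cutoff does not grow as a power of $s$ at central rapidity. The usual saturation exponent is recovered when one proton is much denser than the other. We also obtain the limiting distribution of transverse momenta in the ladder, and discuss what the results imply for minijets.
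\end{abstract}

\section{How large is the cutoff?}

Martin, Ryskin and Khoze \cite{MRK} proposed that soft and semihard $pp$ collisions can be described by a single BFKL-like Pomeron. In their picture, enhanced multi-Pomeron diagrams absorb partons of low $k_t$. This produces a cutoff $k_{\rm sat}$ which rises with energy and replaces the tuned cutoff of Monte Carlo generators. The argument in \cite{MRK} is qualitative. Behind it is a pair of evolution equations, one running from each proton, in which each cascade is screened by both protons. These have been solved numerically, first without \cite{RMK07} and then with \cite{RMK11,KMR14} the $k_t$ dependence. A later version of the model evolves the two cascades separately and postulates the growth of $k_t$ \cite{KMR20}.

When only one hadron absorbs, the asymptotic answer is well known \cite{GLR,MT,MP}. If $\chi(\gamma)$ is the eigenvalue of the kernel, then after a rapidity interval $y$
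\be
\ln k_{\rm sat}^2\simeq vy,\qquad v=\min_\gamma\,\chi(\gamma)/\gamma .
\label{one}
\ee
Applying this to each proton would give $k^2_{\rm sat}\sim s^{v/2}$ at central rapidity. However, each cascade has to develop in the region that the other has made opaque, so (\ref{one}) need not hold.

The analogous problem with triple-Pomeron vertices only is described by Braun's equations \cite{Braun}. There, numerical work found several solutions, some of which break the beam--target symmetry \cite{BM}. The analytic studies \cite{CLM,Levin} work in terms of the one-sided saturation line. It is also known, in that setting, that saturation of one Pomeron field suppresses the other \cite{KLL}, and that frame independence adds a second boundary to BFKL evolution \cite{MS}. We know of no earlier derivation of the two saturation lines from the coupled Durham equations.

Here we give such a derivation, with no assumption of scaling, symmetry or uniqueness. Two of the tools are borrowed: the large-deviation treatment of fronts \cite{Freidlin}, and the idea of pairing the ends of random paths through the duality of optimal transport \cite{Leonard}. The estimates needed are proved below.

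\section{Multi-Pomeron equations}

Fix a point in the transverse plane and a pair of diffractive eigenstates. Let $\rho=\ln(k_t^2/q_0^2)\ge0$ and $0\le y\le Y=\ln s$. The gluon densities $F$ of the target and $G$ of the beam obey
\begin{align}
\partial_yF(y,\rho)&=\int_0^\infty\! d\rho'\,K(\rho-\rho')\,(SF)(y,\rho'), & F(0,\rho)&=F_0=a\,w(\rho)e^{-\rho},\label{F}\\
-\partial_yG(y,\rho)&=\int_0^\infty\! d\rho'\,K(\rho-\rho')\,(SG)(y,\rho'), & G(Y,\rho)&=G_0=b\,w(\rho)e^{-\rho}.\label{G}
\end{align}
The absorptive factor depends on the two opacities:
\be
S=\sigma(A,B),\qquad A(y,\rho)=\int_\rho^\infty wF\,d\rho',\qquad B(y,\rho)=\int_\rho^\infty wG\,d\rho'.
\label{S}
\ee
Here $w=1/(1+\beta\rho)$, with $\beta\ge0$, allows for the running coupling in the input and in the multi-Pomeron vertex. The constants $a,b>0$ are the local input densities, and they include the strength of that vertex.

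These are eqs.~(15)--(17) and (20) of \cite{RMK11}, with the absorptive factor evaluated at the integration momentum. We make one approximation: the rapidity interval $\ln(s/k_t^2)$ of that paper is replaced by $Y$, as is usual at leading-logarithmic accuracy.

The kernel is scale invariant. We allow any continuous $K$ with beam--target symmetry and the two collinear limits,
\be
K(x)=e^{-x}K(-x),\qquad \kappa_1\le \frac{K(x)}{\min(1,e^{-x})}\le\kappa_2 ,
\label{K}
\ee
where $\kappa_1>0$. Its eigenvalue
\[
\chi(\gamma)=\int K(x)e^{\gamma x}dx=\chi(1-\gamma),\qquad 0<\gamma<1,
\]
is log-convex, and $\Delta=\chi(1/2)$.

For the absorption we allow any continuous $\sigma$ with
\be
h(A)h(B)\le\sigma(A,B)\le\min\{h(A),h(B)\}.
\label{h}
\ee
The function $h$ is positive, continuous and non-increasing, with $h(0)=1$ and $1-h(x)\le Cx$. Either $h$ is integrable (type I), or $xh(x)$ has a finite positive limit at infinity (type II). This covers both choices made in \cite{RMK11}, namely $h=e^{-x}$ and $h=(1-e^{-x})/x$, with either $\sigma=h(A+B)$ or $\sigma=h(A)h(B)$. We write
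\[
I(x)=\int_0^xh(x')\,dx',\qquad M=I(Y^2).
\]
Thus $M$ tends to a constant for type I and grows like $\ln Y$ for type II. In both cases $I(x)\le C\ln(2+x)$, and
\be
I(x)/M\to1,\quad xh(x)/M\to0\qquad\mbox{if}\quad \ln x/\ln Y\to2 .
\label{slow}
\ee

A solution means a pair of non-negative continuous functions with $e^{\rho/2}F$ and $e^{\rho/2}G$ bounded. Since $A$ increases with $y$ and decreases with $\rho$, the front
\[
\rho_F(y)=\inf\{\rho\ge0:\ A(y,\rho)\le1\}
\]
is continuous and non-decreasing. The front $\rho_G$, defined from $B$, is continuous and non-increasing. The cutoff is
\[
\rho_{\rm sat}=\ln(k_{\rm sat}^2/q_0^2)=\max(\rho_F,\rho_G).
\]

Iteration of (\ref{F}) generates ladders. A ladder has $n\ge1$ rungs $(y_j,\rho_j)$ with $0<y_1<\dots<y_n<Y$, and we give it the weight
\be
dW=ab\,w(\rho_1)w(\rho_n)\,e^{-\rho_1}\prod_{j=1}^{n-1}K(\rho_{j+1}-\rho_j)\prod_{j=1}^nS(y_j,\rho_j)\,dy_jd\rho_j .
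\label{W}
\ee
Let $Q$ be the total weight of all ladders. Summing over everything except the last rung gives the density $b\,SwF$. By the symmetry in (\ref{K}), summing over everything except the first rung gives $a\,SwG$. Hence
\be
Q=b\int_0^Y m_F(y,0)\,dy=a\int_0^Ym_G(y,0)\,dy,
\label{Q}
\ee
where $m_F(y,\rho)=\int_\rho^\infty SwF\,d\rho'$, and $m_G$ is defined in the same way.

\section{Sketch of the solution}

The picture which emerges is as follows. The target opacity is large only at high $y$, and the beam opacity only at low $y$. A ladder begins on the beam's front, crosses the transparent region along a straight line, and ends on the target's front. The two fronts receive ladder ends at constant rates per unit rapidity, in the ratio $a:b$. Every ladder has one end on each front, and this fixes the point where they meet.

To state the result, put $\alpha=a/(a+b)$ and define $\gamma_*$ as the point where
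\be
\frac{\chi(\gamma)}{\gamma^{\alpha}(1-\gamma)^{1-\alpha}}\quad\mbox{is minimal.}
\label{gam}
\ee
It is unique, since the logarithm of this function is strictly convex and diverges at both ends. Set
\be
\chi_*=\chi(\gamma_*),\qquad v_F=\frac{\chi_*}{\gamma_*},\qquad v_G=\frac{\chi_*}{1-\gamma_*},\qquad y_*=\frac{b}{a+b}\,Y .
\ee

\medskip\noindent{\bf Theorem 1.} {\it Equations (\ref{F})--(\ref{S}) have a solution for every $Y$. Choose any solution for each $Y$, and let $Y\to\infty$ with $a,b$ fixed.

(i) For each $\epsilon>0$, uniformly in $\epsilon Y\le y\le(1-\epsilon)Y$,
\be
\boxed{\ \ln\frac{k_{\rm sat}^2}{q_0^2}=\max\{v_F(y-y_*),\ v_G(y_*-y)\}+o(Y).\ }
\label{main}
\ee
At fixed $\rho/Y$ and fixed $y/Y\in(0,1)$, the factor $S$ tends to $0$ below this V and to $1$ above it.

(ii) For large $Y$, $\min(\rho_F,\rho_G)\le5\ln Y$ at every $y$. At some rapidity $y_*+o(Y)$ we have $k^2_{\rm sat}\le q_0^2\,(\ln s)^5$.

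(iii) The total weight of ladders is $Q=(1+o(1))\,MY\,ab/(a+b)$.

(iv) Under the probability distribution $dW/Q$, the first and last rungs, divided by $Y$, converge jointly in distribution to
\[
\big((1-\alpha)(1-\theta),\ (1-\alpha)v_G\theta\big)\quad\mbox{and}\quad\big(1-\alpha+\alpha\theta,\ \alpha v_F\theta\big),
\]
where $\theta$ is uniform on $[0,1]$. With probability tending to one, all rungs lie within $o(Y)$ of the straight segment joining the first to the last.}

\medskip
For $a=b$ we have $\gamma_*=1/2$ and $v_F=v_G=2\Delta$. For symmetric solutions the error can be made logarithmic, over the whole rapidity interval.

\medskip\noindent{\bf Theorem 2.} {\it Let $a=b$ and $\sigma(A,B)=\sigma(B,A)$. There is a solution with $G(y,\rho)=F(Y-y,\rho)$. For large $Y$, every such solution satisfies}
\be
\Big|\ln\frac{k_{\rm sat}^2}{q_0^2}-2\Delta\,|y-Y/2|\Big|\le C\ln Y,\qquad0\le y\le Y .
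\label{sym}
\ee

\section{Solution of the Durham equations}

Positive constants $c,C$ do not depend on $Y$ or on the solution chosen, and $Y$ is large except in Section 4.1. Every statement about $F,A$ has a mirror image for $G,B$.

\subsection{Existence}

For a given continuous $S$ with $0\le S\le1$, eq.~(\ref{F}) is linear and its iteration converges. Comparison with $S=1$ gives
\be
F_0\le F(y,\rho)\le a\,e^{\chi(\gamma)y-\gamma\rho},\qquad0<\gamma<1 .
\label{lin}
\ee
Let $L=2(a+b)(1+\Delta)e^{\Delta Y}$. Consider pairs $(A,B)$ with $0\le A,B\le Le^{-\rho/2}$ and with Lipschitz constant at most $L$ in each variable. They form a convex set, which is compact in the uniform norm.

From such a pair compute $S$, then $F$ and $G$, and then new opacities. By (\ref{lin}) with $\gamma=1/2$, the new pair is in the same set. The map is continuous, by dominated convergence in the iteration series. Schauder's theorem gives a fixed point. Under the hypotheses of Theorem 2, the same argument applies to the subset $B(y,\rho)=A(Y-y,\rho)$.

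\subsection{The two cascades cannot both be dense}

Put $\Lambda=2\Delta+4$. By (\ref{lin}), $\int_{\Lambda Y}^\infty F\,d\rho\le Ce^{-Y}$, and so $\rho_F\le\Lambda Y$. Since $wF=-\partial_\rho A$, condition (\ref{h}) gives
\be
h(B)\,I(A)\le m_F\le I(A),
\label{m}
\ee
with all quantities taken at the same point $(y,\rho)$.

\medskip\noindent{\bf Lemma 1.} {\it Every solution satisfies}
\begin{gather}
F\le CY^2\ln Y,\qquad A\le CY^2\ln^2Y,\qquad m_F\le(1+o(1))M,\label{L1}\\
e^\rho FG\le CY^2\ln Y,\qquad AB\le CY^4\ln Y\,(e^{-\rho}+e^{-Y}),\label{L2}\\
F(y,\rho)\ge c\,Y^{-1}w(\rho)\,e^{-(\rho-\rho_F(y))}\qquad\mbox{for }\rho\ge\rho_F(y),\label{L3}\\
\partial_yA(y,\rho)\ge c\int_\rho^\infty(1+\rho'-\rho)\,SwF\,d\rho' .\label{L4}
\end{gather}

\noindent{\it Proof.} Let $\hat A=A(Y,0)$, the largest value of $A$. From (\ref{F}), (\ref{m}) and $K\le\kappa_2$,
\[
F\le C+CY\,I(\hat A)/w(\Lambda Y).
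\]
Also $\int_0^{\Lambda Y}w\,d\rho\le Cw(\Lambda Y)\,Y\ln Y$. Hence $\hat A\le CY^2\ln Y\,\ln(2+\hat A)$, which implies $\hat A\le CY^2\ln^2Y$. The rest of (\ref{L1}) follows, using (\ref{slow}). By (\ref{Q}), $Q\le CY\ln Y$.

Now fix $y$ and define
\[
\tilde F(\rho)=\int_0^y(SF)(y',\rho)\,dy',\qquad H_F(\rho)=\int_0^\infty\min(1,e^{\rho'-\rho})\,\tilde F(\rho')\,d\rho' .
\]
Define $\tilde G$ and $H_G$ likewise, integrating over $y'>y$. Then
\[
F_0+\kappa_1H_F\le F\le F_0+\kappa_2H_F .
\]
Since $H_F$ decreases and $e^\rho H_F$ increases, for $\rho'\ge\rho$ we have
\be
c\,w(\rho')e^{-(\rho'-\rho)}F(y,\rho)\le F(y,\rho')\le CF(y,\rho).
\label{comp}
\ee
The upper bound gives
\be
A\le CYF+Ce^{-Y}.
\label{AF}
\ee
If $\rho_F>0$, then $F(y,\rho_F)\ge c/Y$ by (\ref{AF}), and (\ref{L3}) follows from (\ref{comp}). If $\rho_F=0$, it follows from $F\ge F_0$.

Next, keep in $Q$ only the ladders with rungs on both sides of $y$, and single out the link that crosses $y$. For any $\rho$,
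\begin{align*}
Q&\ge\iint\tilde F(\rho')\,K(\rho''-\rho')\,e^{\rho''}\tilde G(\rho'')\,d\rho'd\rho''\\
&\ge\kappa_1\iint e^{\min(\rho',\rho'')}\tilde F(\rho')\tilde G(\rho'')\,d\rho'd\rho''\ \ge\ \kappa_1e^\rho H_F(\rho)H_G(\rho).
\end{align*}
Therefore $e^\rho FG\le aG+bF+CQ$. Together with (\ref{L1}) and (\ref{AF}), this proves (\ref{L2}).

Finally, for $\rho'\ge\rho$, (\ref{K}) gives
\[
\int_\rho^\infty w(\rho'')K(\rho''-\rho')\,d\rho''\ge c\,(1+\rho'-\rho)\,w(\rho'),
\]
which proves (\ref{L4}). \hfill$\square$

\medskip
If both fronts exceeded $5\ln Y$, we would have $AB\ge1$ at $\rho=5\ln Y$, contrary to (\ref{L2}). This proves the first statement of Theorem 1(ii). We also note, from (\ref{m}) and (\ref{L4}), that
\be
\partial_yA\ge cA\qquad\mbox{wherever }A,B\le1 .
\label{grow}
\ee

\subsection{The transparent region}

Use the scaled variables $\tau=y/Y$ and $r=\rho/Y$. Take any sequence of solutions with $Y\to\infty$. The scaled fronts are monotone and bounded. By Helly's selection theorem, along a subsequence they converge at every $\tau$ to monotone functions $R_F$ and $R_G$. We have just shown that $\min(R_F,R_G)=0$. We shall identify the limits, and find that they do not depend on the subsequence.

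Let $R_F^+$ denote the right limit of $R_F$, and $R_G^-$ the left limit of $R_G$. Define the open set
\[
{\cal D}=\{(\tau,r):\ 0<\tau<1,\ \ r>R_F^+(\tau),\ \ r>R_G^-(\tau)\}.
\]
Each point of ${\cal D}$ has a neighbourhood in which $A,B\le1$ for large $Y$. There (\ref{grow}) and its mirror image hold over a rapidity interval of order $Y$. So $A,B\le e^{-cY}$ in a smaller neighbourhood. Thus
\be
A,B\to0\quad\mbox{and}\quad S\to1,\qquad\mbox{uniformly on compact subsets of }{\cal D}.
\label{dil}
\ee

\noindent{\bf Lemma 2.} {\it Suppose ${\cal D}$ contains a closed segment of slope $\chi'(\gamma)$ which starts at $(\tau_1,r_1)$ and ends at $\tau_2>\tau_1$. Then}
\be
(\tau_2-\tau_1)\,[\chi(\gamma)-\gamma\chi'(\gamma)]\le r_1-R_F(\tau_1).
\label{seg}
\ee

\noindent{\it Proof.} Let $X_t$ be the compound Poisson process with $X_0=0$ and jump intensity $K(x)e^{\gamma x}dx$. Its total jump rate is $\chi(\gamma)$ and its mean velocity is $\chi'(\gamma)$. The iteration series of (\ref{F}), over a rapidity interval $T$ starting at $y_0$, can be written as
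\be
\int_JF(y_0+T,\rho)\,d\rho=\int_0^\infty d\rho_0\,F(y_0,\rho_0)\ {\rm E}\Big[e^{\chi(\gamma)T-\gamma X_T}\prod_{\rm jumps}S\Big].
\label{FK}
\ee
The expectation is restricted to paths $\rho_0+X_t$ which stay non-negative and end in the set $J$. The factor $S$ is evaluated just before each jump.

Take $y_0=\tau_1Y$, $T=(\tau_2-\tau_1)Y$, $J=[0,\infty)$, and keep only $r_1Y\le\rho_0\le r_1Y+1$. By Kolmogorov's maximal inequality, with probability tending to one the path stays within $\epsilon Y$ of the segment and makes at most $2\chi(\gamma)T$ jumps. For small $\epsilon$, (\ref{dil}) then gives $\prod S=e^{-o(Y)}$. Using (\ref{L3}), the right side of (\ref{FK}) is at least
\[
\exp\Big\{Y\big[(\tau_2-\tau_1)(\chi-\gamma\chi')-r_1+R_F(\tau_1)-\epsilon-o(1)\big]\Big\}.
\]
By (\ref{L1}) and the tail bound, the left side is at most a power of $Y$. Now let $\epsilon\to0$. \hfill$\square$

\medskip
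The fronts cannot both vanish on an interval of $\tau$. If they did, horizontal segments of arbitrarily small height would violate (\ref{seg}) with $\gamma=1/2$. By monotonicity there is therefore a point $\tau_*\in[0,1]$ such that
\[
R_G>0=R_F\ \mbox{ for }\tau<\tau_*,\qquad R_F>0=R_G\ \mbox{ for }\tau>\tau_* .
\]

\subsection{Where the fronts meet}

Let $\tau\in(\tau_*,1)$ be a point of continuity of $R_F$, and let $0<r<R_F(\tau)$. Choose $\tau_1<\tau$ and $r_1$ with $r<r_1<R_F(\tau_1)$. For $y\ge\tau_1Y$ we have $A(y,r_1Y)\ge1$, and so $B(y,r_1Y)\le1$ by (\ref{L2}). Then (\ref{m}) and (\ref{L4}) give $\partial_yA(y,rY)\ge cY$. Integrating, and using (\ref{L2}) again,
\be
A(\tau Y,rY)\ge x_Y\equiv cY^2,\qquad B(\tau Y,rY)\to0 .
\label{deep}
\ee
Here $c$ may depend on $\tau$ and $r$.

By (\ref{m}) and (\ref{slow}), $m_F(\tau Y,rY)\ge(1-o(1))M$. The total $m_F(\tau Y,0)$ is at most $(1+o(1))M$. For $r'>R_F(\tau)$, (\ref{dil}) gives $m_F(\tau Y,r'Y)\to0$. So at this rapidity the measure $SwF\,d\rho$ has mass $(1+o(1))M$, and it concentrates at $\rho/Y=R_F(\tau)$.

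At the same rapidity the measure $SwG\,d\rho$ is negligible. The part with $\rho>rY$ has mass at most $B(\tau Y,rY)\to0$. For $\rho\le rY$ we have $S\le h(\max(B,x_Y))$. By (\ref{L1}) and (\ref{slow}), the mass of this part is at most
\[
x_Yh(x_Y)+I(CY^2\ln^2Y)-I(x_Y)=o(M).
\]

The mirror statements hold for $\tau<\tau_*$. Dominated convergence in the two expressions (\ref{Q}) now gives
\be
\lim\frac{Q}{MY}=b\,(1-\tau_*)=a\,\tau_* .
\ee
Hence $\tau_*=1-\alpha$, and Theorem 1(iii) is proved.

We have also found where the ladders end. Pass to a further subsequence along which the scaled first and last rungs converge jointly in distribution, to $(\tau,r)$ and $(\tau',r')$. Then, almost surely,
\be
\tau=\tau_*-(1-\alpha)\theta,\quad r=R_G(\tau),\qquad\tau'=\tau_*+\alpha\theta',\quad r'=R_F(\tau').
\label{ends}
\ee
Each of $\theta,\theta'$ is uniform on $[0,1]$. Their joint distribution is still to be found.

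\subsection{The slopes}

We first show that the ends of a ladder cannot be too high. For its $j$th rung, and for $\gamma_1,\gamma_2\in(0,1)$, define
\begin{align*}
E_j(\gamma_1,\gamma_2)=\rho_1&+\gamma_1(\rho_j-\rho_1)-\chi(\gamma_1)(y_j-y_1)\\
&+\gamma_2(\rho_n-\rho_j)-\chi(\gamma_2)(y_n-y_j).
\end{align*}
Multiply (\ref{W}) by $e^{E_j}$ and use $S,w\le1$. Each link integrates to at most $\chi(\gamma_1)$ or $\chi(\gamma_2)$, and the sums over rungs cancel the exponentials in rapidity. This leaves
\[
\int_{\rho_1\le\Lambda Y}dW\,\sum_je^{E_j}\le ab\,\Lambda Y^2\,[1+\chi(\gamma_1)Y]\,[1+\chi(\gamma_2)Y].
\]
Ladders with $\rho_1>\Lambda Y$ have weight at most $CYe^{-Y}$, while $Q\ge cY$. By Markov's inequality, for every $\epsilon>0$,
\be
{\rm Prob}\big\{\max_jE_j(\gamma_1,\gamma_2)>\epsilon Y\big\}\to0 .
\label{E}
\ee
Take $\gamma_1=\gamma_2=\gamma$, first rational and then arbitrary by continuity. In the limit, almost surely,
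\be
D(\gamma)\equiv\chi(\gamma)(\tau'-\tau)-\gamma r'-(1-\gamma)r\ge0\qquad\mbox{for all }\gamma\in(0,1).
\label{D}
\ee

We now combine this upper bound on the fronts with the lower bound supplied by Lemma 2. By mirror symmetry we may take $a\ge b$. Then $\gamma_*\ge1/2$ and $u\equiv\chi'(\gamma_*)\ge0$. The minimum condition (\ref{gam}) reads $u=\alpha v_F-(1-\alpha)v_G$. Equivalently,
\be
\alpha\,(v_F-u)=(1-\alpha)(v_G+u)=Z,\qquad Z\equiv\frac{\alpha(1-\alpha)\chi_*}{\gamma_*(1-\gamma_*)}>0 .
\label{Z}
\ee
In particular $\chi_*-\gamma_*u>0$.

Consider the parallel lines $r=z+u(\tau-\tau_*)$, labelled by $z$. For $0\le\theta<1$ define
\[
p(\theta)=R_F^+(\tau_*+\alpha\theta)-u\alpha\theta,\qquad q(\theta)=R_G^-(\tau_*-(1-\alpha)\theta)+u(1-\alpha)\theta .
\]
For $\theta>0$, the line $z$ is in ${\cal D}$ at $\tau_*+\alpha\theta$ exactly when $z>p(\theta)$. It is in ${\cal D}$ at $\tau_*-(1-\alpha)\theta$ exactly when $z>q(\theta)$. At $\tau_*$ it is in ${\cal D}$ when $z$ exceeds both $p(0)$ and $q(0)$.

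Clearly $q$ is non-negative and non-decreasing. We claim that the same is true of $p$. Suppose instead that $p(\theta_1)>z>p(\theta_2)$ with $\theta_1<\theta_2$. The function $p$ is right-continuous and jumps only upwards. So there is $\theta_0<\theta_2$ with $p(\theta_0)=z$ and $p<z$ on $(\theta_0,\theta_2]$. Apply Lemma 2 to the line $z$ between $\theta_0+\delta$ and $\theta_2$. It gives
\[
\alpha(\theta_2-\theta_0-\delta)(\chi_*-\gamma_*u)\le u\alpha\delta,
\]
which is false for small $\delta$. Since $p(0)\ge0$, the claim follows.

For $z>0$, let $P_F(z)$ and $P_G(z)$ be the lengths of the intervals $\{p<z\}$ and $\{q<z\}$. The line $z$ lies in ${\cal D}$ for
\[
\tau_*-(1-\alpha)P_G<\tau<\tau_*+\alpha P_F .
\]
Apply Lemma 2 to closed sub-segments, use $R_F\ge0$, and pass to the limit:
\[
[\alpha P_F+(1-\alpha)P_G]\,(\chi_*-\gamma_*u)\le z-u(1-\alpha)P_G .
\]
By (\ref{Z}), and since $P_F,P_G\le1$, this gives
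\be
\gamma_*P_F(z)+(1-\gamma_*)P_G(z)\le\min(z/Z,\,1).
\label{low}
\ee
The mean of $p$ over $\theta$ is $\langle p\rangle=\int_0^\infty(1-P_F)\,dz$, and similarly for $q$. So (\ref{low}) implies
\be
\gamma_*\langle p\rangle+(1-\gamma_*)\langle q\rangle\ge Z/2 .
\label{mean}
\ee

On the other hand, inserting (\ref{ends}) and (\ref{Z}) in (\ref{D}), we find almost surely
\begin{align*}
D(\gamma_*)&=\gamma_*[Z\theta'-p(\theta')]+(1-\gamma_*)[Z\theta-q(\theta)],\\
D'(\gamma_*)&=q(\theta)-p(\theta').
\end{align*}
By (\ref{mean}), the mean of $D(\gamma_*)$ is at most zero. But $D\ge0$. Therefore $D(\gamma_*)=0$ almost surely, and equality holds in (\ref{mean}), and hence in (\ref{low}) for almost every $z$.

Moreover, $\gamma_*$ is then a minimum of $D$, so $p(\theta')=q(\theta)$ almost surely. Thus $p$ and $q$ have the same distribution, that is $P_F=P_G$. Equality in (\ref{low}) now forces
\[
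p(\theta)=q(\theta)=Z\theta,\qquad\theta'=\theta .
\]
By (\ref{Z}), this says that
\[
R_F=v_F(\tau-\tau_*)\ \mbox{ for }\tau_*<\tau<1,\qquad R_G=v_G(\tau_*-\tau)\ \mbox{ for }0<\tau<\tau_* .
\]

These limits do not depend on the subsequence. Monotone functions with a continuous limit converge locally uniformly, which gives (\ref{main}). The behaviour of $S$ follows from (\ref{dil}) and (\ref{deep}). The continuous function $\rho_F-\rho_G$ changes sign at some $y=y_*+o(Y)$, and this completes (ii). Equation (\ref{ends}) with $\theta'=\theta$ gives the first part of (iv).

For the intermediate rungs, note that for small $\delta>0$
\[
E_j(\gamma_*\pm\delta,\gamma_*)=E_j(\gamma_*,\gamma_*)\pm\delta\,[\rho_j-\rho_1-u(y_j-y_1)]+O(\delta^2Y).
\]
The first term is independent of $j$. It is $o(Y)$ in probability, because $D(\gamma_*)=0$. Using (\ref{E}) with $\epsilon=\delta^2$, we obtain
\[
\max_j|\rho_j-\rho_1-u(y_j-y_1)|\le C\delta Y
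\]
with probability tending to one. Since $\delta$ is arbitrary, Theorem 1 is proved. \hfill$\square$

\subsection{Symmetric solutions}

For a symmetric solution, $F=G$ at $y=Y/2$. So (\ref{L2}) gives
\[
F(Y/2,\rho)\le CY(\ln Y)^{1/2}e^{-\rho/2}.
\]
For $y<Y/2$ use the monotonicity of $F$, and for $y>Y/2$ compare with the unscreened evolution. The result is
\be
A(y,\rho)\le Y^2\exp\{\Delta\max(y-Y/2,\,0)-\rho/2\},
\label{up}
\ee
together with its mirror image for $B$. Hence $\rho_{\rm sat}\le2\Delta|y-Y/2|+4\ln Y$. Also,
\be
S\ge1-CY^{-2}\qquad\mbox{for}\quad\rho\ge2\Delta|y-Y/2|+8\ln Y .
\label{cone}
\ee

For the lower bound, fix $0\le t\le Y/2$. Use (\ref{FK}) with $\gamma=1/2$, $y_0=Y/2-t$ and $T=2t$. The process $X$ is now symmetric. Since $\chi'(1/2)=0$, we can choose $\eta\in(0,1/2)$ with $\chi(1/2+\eta)-\Delta\le2\Delta\eta$. Then $\exp(\pm\eta X_{t'}-2\Delta\eta t')$ are supermartingales. Put $\ell=\eta^{-1}\ln Y$. By the maximal inequality, applied also to the time-reversed process, each of the events
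\[
\{X_{t'}<-\ell-2\Delta t'\ \mbox{for some }t'\},\qquad\{X_T-X_{t'}>\ell+2\Delta(T-t')\ \mbox{for some }t'\}
\]
has probability at most $1/Y$. The probability of more than $Y^2$ jumps is at most $\Delta/Y$.

Further, $X_T$ is distributed as the difference of two independent copies of $X_t$. The Cauchy--Schwarz and Chebyshev inequalities therefore give
\[
{\rm Prob}\{|X_T|\le1\}\ge\sum_{k\in\mathbb Z}{\rm Prob}\{k\le X_t<k+1\}^2\ge cY^{-1/2}.
\]
So, with probability at least $cY^{-1/2}$, we have $|X_T|\le1$ and none of the three exceptional events occurs.

Start such a path at $\rho_0\in[\bar\rho+1,\bar\rho+2]$, where $\bar\rho=2\Delta t+8\ln Y+\ell$. It stays in the region (\ref{cone}), so $\prod S\ge c$, and it ends in $[\bar\rho,\bar\rho+3]$. Use $F\ge F_0$ in (\ref{FK}). The factor $e^{\Delta T}$ cancels $e^{-\rho_0}$ up to a power of $Y$, and we obtain
\[
A(Y/2+t,\bar\rho)\ge Y^{-C}.
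\]
By the mirror image of (\ref{up}), $B(y,\bar\rho)\le1$ for all $y\ge Y/2$. So (\ref{grow}) raises $A(y,\bar\rho)$ to $1$ within a further rapidity $C\ln Y$. Thus $\rho_F(y)\ge2\Delta t$ whenever $Y/2+t+C\ln Y\le y\le Y$. With its mirror image, this is the lower bound in (\ref{sym}). \hfill$\square$

\section{Implications for soft and semihard interactions}

The results make the mechanism of \cite{MRK} quantitative, and they change some of the expectations based on it.

{\bf Lesson 1}: Enhanced diagrams do generate a cutoff, and it is sharp on the scale of $\ln s$. For equal input densities, however, it is controlled by the centre-of-mass rapidity $y_{\rm cm}=y-Y/2$ and not by the energy:
\[
k_{\rm sat}^2\sim q_0^2\,e^{2\Delta|y_{\rm cm}|}.
\]
For symmetric solutions this holds up to powers of $\ln s$. The value $s^\Delta$ is reached in the fragmentation regions, while at the centre $k_{\rm sat}$ grows at most as a power of $\ln s$.

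{\bf Lesson 2}: The one-sided formula (\ref{one}) overestimates the exponent at every interior rapidity. Indeed, (\ref{lin}) gives $\rho_F\le vy+C$, so $\alpha v_F\le v$. Also $v_F>v$, because $\chi_*\ne\gamma_*\chi'(\gamma_*)$. Hence $v_F(y-y_*)<vy$ for $y<Y$, and likewise for the other front.

As an example, take the collinear kernel $K(x)=(\Delta/4)\min(1,e^{-x})$, for which $v=27\Delta/16$. With $\Delta=0.3$, eq.~(\ref{one}) would give $k_{\rm sat}\propto s^{0.13}$ at the centre. This is close to the tuned Monte Carlo power $0.12$ quoted in \cite{MRK}. For $a=b$ the asymptotic power in the coupled equations is zero.

{\bf Lesson 3}: The exponents depend on the ratio of the input densities, whereas $v$ depends only on the kernel. For the collinear kernel, (\ref{gam}) gives
\[
\gamma_*=\frac{1+\alpha}{3},\qquad v_F=\frac{27\Delta}{4(1+\alpha)^2(2-\alpha)},\qquad v_G=\frac{27\Delta}{4(1+\alpha)(2-\alpha)^2}.
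\]
For any kernel with $a>b$, the central cutoff grows as $k_{\rm sat}^2\sim s^{v_F(\alpha-1/2)}$, and (\ref{one}) is recovered as $\alpha\to1$. Since $a$ and $b$ are local densities, this power varies across the overlap region of the two protons. It does not depend on the strength of the multi-Pomeron vertex, or on the choice between types I and II.

{\bf Lesson 4}: For $a=b$, every solution has the same symmetric limiting profile. So the Durham equations show no breaking of the beam--target symmetry at leading order, in contrast to the numerical findings for Braun's equations \cite{BM}. We have not proved uniqueness at finite $Y$.

{\bf Lesson 5}: Ladders are hard even where the cutoff is small. For $a=b$, Theorem 1(iv) says that all the partons of a ladder have
\[
k_t^2=q_0^2\,s^{\theta\Delta+o(1)},
\]
with a common $\theta$ distributed uniformly on $[0,1]$. The median $k_t$ grows as $s^{\Delta/4}$. This supports the dominance of minijets proposed in \cite{MRK}, but their scale is set by absorption at the two ends of the ladder, and not by the local cutoff. The total weight of ladders grows only as $\ln s$ for type I, and as $\ln s\,\ln\ln s$ for type II.

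{\bf Lesson 6}: These are asymptotic statements about eqs.~(\ref{F})--(\ref{S}) at fixed transverse position. They do not test fits at LHC energies, where $\Delta Y$ is only about five. They also do not cover the shift $Y\to\ln(s/k_t^2)$, a running coupling inside the kernel, or the virtual term of the full BFKL kernel, and each of these may change the exponents.

\begin{thebibliography}{99}
\bibitem{MRK} A.D. Martin, M.G. Ryskin and V.A. Khoze, {\it From hard to soft high-energy $pp$ interactions}, IPPP/11/59 (2011).
\bibitem{RMK07} M.G. Ryskin, A.D. Martin and V.A. Khoze, arXiv:0710.2494.
\bibitem{RMK11} M.G. Ryskin, A.D. Martin and V.A. Khoze, Eur. Phys. J. C71 (2011) 1617, arXiv:1102.2844.
\bibitem{KMR14} V.A. Khoze, A.D. Martin and M.G. Ryskin, arXiv:1409.8451.
\bibitem{KMR20} V.A. Khoze, A.D. Martin and M.G. Ryskin, arXiv:2012.07967.
\bibitem{GLR} L.V. Gribov, E.M. Levin and M.G. Ryskin, Phys. Rep. 100 (1983) 1.
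\bibitem{MT} A.H. Mueller and D.N. Triantafyllopoulos, hep-ph/0205167.
\bibitem{MP} S. Munier and R. Peschanski, Phys. Rev. Lett. 91 (2003) 232001.
\bibitem{Braun} M.A. Braun, hep-ph/0003004.
\bibitem{BM} S. Bondarenko and L. Motyka, hep-ph/0605185.
\bibitem{CLM} C. Contreras, E. Levin and R. Meneses, arXiv:1302.0128.
\bibitem{Levin} E. Levin, arXiv:2608.00506.
\bibitem{KLL} A. Kovner, E. Levin and M. Lublinsky, arXiv:1605.03251.
\bibitem{MS} A.H. Mueller and A.I. Shoshi, hep-ph/0402193.
\bibitem{Freidlin} M. Freidlin, Ann. Probab. 13 (1985) 639.
\bibitem{Leonard} C. L\'eonard, Discrete Contin. Dyn. Syst. 34 (2014) 1533.
\end{thebibliography}

\end{document}
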